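\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\St}{\operatorname{St}}
\newcommand{\res}{{\restriction}}
\newcommand{\U}{\mathcal U}
\newcommand{\dM}{\diamondsuit(\mathrm{non}(\mathcal M))}
\newcommand{\dN}{\diamondsuit(\mathrm{non}(\mathcal N))}

\title[Sequentially-nice spaces of measures without Jensen's diamond]{Sequentially-nice spaces of probability measures without Jensen's diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Gabriyelyan used $\diamondsuit$ to obtain a simple Efimov space $K$ whose nonatomic probability measures form a first-countable sequentially compact space $P_{na}(K)$. We prove that the conclusion of their theorem is equivalent to the Continuum Hypothesis. In ZFC we construct an infinite compact space $K$ without nontrivial convergent sequences such that $P_{na}(K)$ is countably compact and the space $P(K)$ of all probability measures is Valdivia compact, hence selectively sequentially pseudocompact. Here countable compactness cannot be improved to sequential compactness: under PFA every infinite compact space without nontrivial convergent sequences carries a sequence of nonatomic probability measures with no convergent subsequence. If simplicity is dropped, the Banakh--Gabriyelyan theorem also follows from parametrized diamonds that are compatible with a large continuum.
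\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact Hausdorff space and $C(K)$ its Banach space of continuous real functions. We write $P(K)$ for the compact space of regular probability measures on $K$ with the weak$^*$ topology, and $P_{na}(K)$ for the subspace of nonatomic measures. This paper is about how many convergent sequences $P(K)$ can have when $K$ has only the trivial ones.

A sequence $(\mu_n)_{n\in\w}$ of measures on $K$ is {\em $c_0$-vanishing} if $\sup_{x\in K}\mu_n(\{x\})\to0$. A space is {\em selectively sequentially pseudocompact} \cite{DAS} if from any sequence of nonempty open sets one can select points, one from each set, so that some subsequence of these points converges. An {\em Efimov space} is an infinite compact space with no copies of $\w+1$ and of $\beta\w$. A space is {\em crowded} if none of its points is isolated. Simple compact spaces are defined in Section~\ref{s:pre}. Assuming Jensen's principle $\diamondsuit$, Banakh and Gabriyelyan \cite[Theorem 1.1]{BG} constructed a simple crowded Efimov space $K$ with the following properties:
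\begin{enumerate}
\item[(i)] each $c_0$-vanishing sequence in $P(K)$ has a convergent subsequence with a nonatomic limit;
\item[(ii)] if a sequence in $P(K)$ has an atomic limit, then it converges in norm;
\item[(iii)] $P_{na}(K)$ is a dense, first-countable, sequentially compact, \v Cech-complete and non-metrizable subspace of $P(K)$;
\item[(iv)] $P(K)$ is selectively sequentially pseudocompact and is not sequentially compact;
\item[(v)] $C(K)$ has the Gelfand--Phillips property.
\end{enumerate}
The last property says that a bounded subset of $C(K)$ is precompact whenever all weak$^*$ null sequences of functionals converge uniformly on it. Drewnowski and Emmanuele \cite{DE} had asked whether (v) can hold for an infinite compact space without nontrivial convergent sequences, and Schlumprecht \cite{Sch} gave an example under CH. The same question for the stronger property (iv) is Problem 2.7 of \cite{BG2}, which \cite{BG} solves under $\diamondsuit$.

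Simple Efimov spaces go back to Fedorchuk \cite{Fed}, and measures on them were studied by D\v zamonja and Plebanek \cite{DP}. Dow and Pichardo-Mendoza \cite{DM} obtained a simple Efimov space from CH, and Dow and Shelah \cite{DS} obtained an Efimov space from $\mathfrak b=\cc$. In constructions that must also control sequences of measures, $\diamondsuit$ is often used to predict these sequences; besides \cite{BG}, see \cite{SZ} and \cite{KK}. Our first result determines the exact strength of the theorem of Banakh and Gabriyelyan.

\begin{theorem}\label{t:CH}
The following statements are equivalent:
\begin{enumerate}
\item[\rm(1)] the Continuum Hypothesis holds;
\item[\rm(2)] there is a simple crowded Efimov space with the properties {\rm(i)--(v)};
\item[\rm(3)] there is a simple Efimov space.
\end{enumerate}
\end{theorem}

The substantial implication is (1)$\Rightarrow$(2); the implication (3)$\Rightarrow$(1) is a short counting argument. The difficulty is that, to obtain (i), one has to cut infinitely many fibers of the spectrum at once. A sequence of measures listed at an early stage therefore has many essentially different lifts by the time it is treated. We control these lifts along a P-point.

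Next we ask how much of (i)--(v) can be achieved with no additional axioms. A compact space is {\em Valdivia} if it embeds into a Tychonoff cube so that its countably supported points are dense in it. A Banach space $E$ is {\em Plichko} if there are a linearly dense set $G\subseteq E$ and a norming subspace of $E^*$ each of whose elements vanishes at all but countably many points of $G$. Banakh and Kubi\'s \cite{BK} showed that $P(K)$ can be Valdivia when $K$ is not. It turns out that $K$ need not even contain a nontrivial convergent sequence.

\begin{theorem}\label{t:ZFC}
In ZFC there is a crowded zero-dimensional compact space $K$ without nontrivial convergent sequences that has the properties {\rm(ii), (iv), (v)} and the following ones:
\begin{enumerate}
\item[\rm(i$'$)] each $c_0$-vanishing sequence in $P(K)$ has a subsequence all of whose accumulation points are nonatomic;
\item[\rm(iii$'$)] $P_{na}(K)$ is a dense, countably compact, \v Cech-complete and non-metrizable subspace of $P(K)$, and it contains a dense convex sequentially compact subspace;
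\item[\rm(vi)] $P(K)$ is Valdivia compact and $C(K)$ is a Plichko space.
\end{enumerate}
\end{theorem}

In particular, Problem 2.7 of \cite{BG2} has an affirmative answer in ZFC. Our last theorem shows that (i$'$) and (iii$'$) cannot be replaced here by (i) or by (iii). It also shows that without simplicity the properties (i)--(v) do not imply CH. By {\em Hu\v sek's dichotomy} we mean the statement that each infinite compact space contains an injective convergent sequence of length $\w$ or $\w_1$. As usual, $\mathfrak h$ is the least number of dense open subsets of $([\w]^\w,\subseteq^*)$ with empty intersection. The parametrized diamonds of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD} are recalled in Section~\ref{s:diamond}.

\begin{theorem}\label{t:ind}\leavevmode
\begin{enumerate}
\item[\rm(1)] Assume $\mathfrak h>\w_1$ and Hu\v sek's dichotomy. If $K$ is an infinite compact space without nontrivial convergent sequences, then some sequence in $P_{na}(K)$ has no subsequence converging in $P(K)$. Consequently, no infinite compact space satisfies {\rm(i)}.
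\item[\rm(2)] Each of the principles $\dM$ and $\dN$ implies that there is a separable crowded Efimov space of character $\w_1$ with the properties {\rm(i)--(v)}.
\end{enumerate}
\end{theorem}

The hypothesis of (1) follows from PFA. Indeed, compact spaces of uncountable tightness contain injective convergent $\w_1$-sequences \cite{JS}, and under PFA the other compact spaces are sequential \cite{Bal}. Large cardinals are not needed: by Dow and Hart \cite{DH}, Hu\v sek's dichotomy holds after a finite support iteration of property K posets over a model of CH, and such an iteration can force $\mathfrak p=\cc=\w_2$. In both cases $\mathfrak b=\cc$, so Efimov spaces exist by \cite{DS}, but none of them satisfies (i) or (iii). The principles in (2) hold after adding $\w_1$ Cohen reals, respectively random reals, to any model \cite[\S6]{MHD}, so they put no bound on $\cc$.

We point out two limitations. The space in Theorem~\ref{t:ZFC} maps onto a Cantor cube of weight $2^\cc$, so it contains $\beta\w$ and is not Efimov. Also, we do not have an exact set-theoretic equivalent of the existence of a not necessarily simple space with (i)--(v).

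Sections~\ref{s:pre}--\ref{s:key} contain the common tools. Theorems~\ref{t:CH}, \ref{t:ZFC} and \ref{t:ind} are proved in Sections~\ref{s:CH}, \ref{s:ZFC} and \ref{s:ind}, respectively.

\section{Preliminaries}\label{s:pre}

Compact spaces are Hausdorff and nonempty. Measures on them are nonnegative regular Borel measures, and $\delta_x$ is the Dirac measure at $x$. As in \cite{BG}, a continuous surjection is {\em simple} if one of its fibers is nowhere dense and has at most two points, while all other fibers are singletons. A compact space is {\em simple} if it is the limit of a continuous inverse spectrum $(X_\alpha)_{\alpha<\w_1}$ of zero-dimensional metrizable compacta in which all maps $X_{\alpha+1}\to X_\alpha$ are simple. Scattered compact spaces are sequentially compact, so an infinite compact space without nontrivial convergent sequences has a crowded closed subspace.

We shall use the following two results, which are \cite[Lemma 2.2]{BG} and a part of \cite[Corollary 2.2]{BG2}.

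\begin{lemma}\label{l:known}
Let $K$ be a compact space. If $K$ is crowded, then $P_{na}(K)$ is a dense $G_\delta$-subset of $P(K)$. If $P(K)$ is selectively sequentially pseudocompact, then $C(K)$ has the Gelfand--Phillips property.
\end{lemma}

Elements of a Boolean algebra $A$ are regarded as clopen subsets of its Stone space $\St(A)$. Elements of $P(\St(A))$ are identified with finitely additive probabilities on $A$, the topology being that of pointwise convergence on $A$. For a subalgebra $C\subseteq A$, the canonical surjections $\St(A)\to\St(C)$ and $P(\St(A))\to P(\St(C))$ are written as $z\mapsto z\res C$ and $\mu\mapsto\mu\res C$. We say that $z$ lies {\em over} $z\res C$. A sequence $(v_k)$ in $A$ {\em converges} to $x\in\St(A)$ if each neighborhood of $x$ contains almost all $v_k$. The terms $v_k$ may be zero.

If all atoms of a measure on $\St(A)$ that lie in a clopen set $a$ have mass less than $\e$, then by regularity and compactness $a$ has a finite clopen partition into sets of measure less than $\e$. Hence a sequence in $P(\St(A))$ is $c_0$-vanishing if and only if its restriction to some countable subalgebra is $c_0$-vanishing.

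A clopen set $a$ {\em splits} a sequence $(\mu_n)$ in $P(\St(A))$ if
\[
\limsup_{n\to\infty}\min\{\mu_n(a),1-\mu_n(a)\}>0.
\]
If there is no such $a$, the sequence is {\em unsplit}. This happens exactly when all its accumulation points are Dirac measures. Subsequences of an unsplit sequence are unsplit, and so are its restrictions to subalgebras.

\begin{lemma}\label{l:halves}
Let $C$ be a countable Boolean algebra and let $(\nu_n)$ be a $c_0$-vanishing sequence in $P(\St(C))$ converging to $\delta_q$. Then there are $n_0<n_1<\cdots$ and pairwise disjoint elements $u_0,u_0',u_1,u_1',\dots$ of $C$ such that $(u_k)$ converges to $q$, and $\nu_{n_k}(u_k)\ge\frac14$ and $\nu_{n_k}(u'_k)\ge\frac14$ for all $k$.
\end{lemma}

\begin{proof}
Fix a decreasing clopen base $(O_k)$ at $q$. Suppose that $n_j,u_j,u_j'$ have been chosen for $j<k$, with $q\notin u_j\cup u_j'$. Put $O=O_k\setminus\bigcup_{j<k}(u_j\cup u_j')$. Take $n_k$, larger than all earlier indices, such that $\nu_{n_k}(O)>\frac78$ and all atoms of $\nu_{n_k}$ have mass less than $\frac18$. Some clopen set $V\subseteq O\setminus\{q\}$ has $\nu_{n_k}(V)>\frac34$. Partitioning $V$ into clopen sets of measure less than $\frac18$, we find $u_k\subseteq V$ with $\frac14\le\nu_{n_k}(u_k)<\frac38$. Put $u_k'=V\setminus u_k$.
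\end{proof}

\section{Measures on spaces with the splitting property}

We say that a zero-dimensional compact space $K$ has the {\em splitting property} if each $c_0$-vanishing sequence in $P(K)$ is split by a clopen set. All three of our constructions aim at this property.

\begin{proposition}\label{p:split}
A space $K$ with the splitting property has no nontrivial convergent sequences and satisfies {\rm(i$'$)} and {\rm(ii)}.
\end{proposition}

\begin{proof}
We may assume that $K$ is infinite. If an injective sequence $(z_n)$ converged, the measures $\frac1{n+1}\sum_{j\le n}\delta_{z_j}$ would form an unsplit $c_0$-vanishing sequence. This proves the first assertion.

\begin{claim}
The space $K$ satisfies {\rm(i$'$)}.
\end{claim}

\begin{proof}
For a measure $\mu$ put $Q(\mu)=\sum_x\mu(\{x\})^2$. Clearly $Q(\mu)\le Q(\mu\res C)$ for every algebra $C$ of clopen sets. Moreover, for each $\mu\in P(K)$ equality holds for some countable $C$. Indeed, given $\e>0$, separate the finitely many atoms of mass at least $\e$ by small clopen neighborhoods, and partition the rest of $K$ into clopen sets of measure less than $\e$. This gives a finite clopen partition $\mathcal P$ with $\sum_{a\in\mathcal P}\mu(a)^2\le Q(\mu)+2\e$. Let $C$ contain such partitions for $\e=1,\frac12,\frac13,\dots$.

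Let $(\mu_n)$ be $c_0$-vanishing. For infinite $I\subseteq\w$, let $L(I)$ be the set of accumulation points of $(\mu_n)_{n\in I}$ and put $h(I)=\sup Q[L(I)]$. Then $J\subseteq^*I$ implies $h(J)\le h(I)$. Choose infinite sets $I_0\supseteq I_1\supseteq\cdots$ with $h(I_{k+1})<\inf\{h(J):J\in[I_k]^\w\}+2^{-k}$, and let $I$ be their infinite pseudointersection. Then $h(J)=h(I)$ for all infinite $J\subseteq I$. It suffices to show that $h(I)=0$.

Suppose that some $\mu\in L(I)$ has an atom. Take a countable algebra $C$ with $Q(\mu\res C)=Q(\mu)$ and an infinite $J\subseteq I$ along which $\mu_n\res C\to\mu\res C$. The measure $\mu\res C$ has an atom $q$, of mass $c>0$. Let $(O_k)$ be a decreasing clopen base at $q$, so that $F=\bigcap_kO_k\subseteq K$ is the fiber over $q$. Pick $n_0<n_1<\cdots$ in $J$ with $0<\mu_{n_k}(O_k)\to c$. The normalized restrictions of the measures $\mu_{n_k}$ to the sets $O_k$ form a $c_0$-vanishing sequence. So, after passing to a subsequence, we have $\mu_{n_k}(a\cap O_k)\to tc$ for some clopen $a\subseteq K$ and some $t\in(0,1)$. Let $J'$ be the set of the remaining indices $n_k$.

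Every $\mu'\in L(J')$ satisfies $\mu'\res C=\mu\res C$, and also $\mu'(O_m\cap a)\ge tc$ and $\mu'(O_m\setminus a)\ge(1-t)c$ for all $m$. Hence $\mu'(F\cap a)=tc$ and $\mu'(F\setminus a)=(1-t)c$. Therefore
\[
Q(\mu')\le Q(\mu\res C)-c^2+t^2c^2+(1-t)^2c^2\le h(I)-2t(1-t)c^2.
\]
This contradicts $h(J')=h(I)$.
\end{proof}

\begin{claim}\label{cl:atoms}
If $\mu_n\to\mu$ in $P(K)$, then $\mu_n(\{x\})\to\mu(\{x\})$ for each $x\in K$.
\end{claim}

\begin{proof}
Passing to a subsequence, we may assume that $\mu_n(\{x\})\to d$, and we must show that $d=\mu(\{x\})$. The measures $\mu_n'=\mu_n-\mu_n(\{x\})\delta_x$ converge to $\mu-d\delta_x$. For each $n$ choose distinct points $x_{n,j}\in K\setminus\{x\}$, $j\in\w$, that include all atoms of $\mu'_n$ and whose masses $t_{n,j}=\mu'_n(\{x_{n,j}\})$ do not increase with $j$. Then $t_{n,j}\le\frac1{j+1}$. No sequence in $K\setminus\{x\}$ converges to $x$. By diagonalization we may therefore assume that, for each $j$, the limit $t_j=\lim_nt_{n,j}$ exists and $x$ is not an accumulation point of $(x_{n,j})_n$. Note that $\sum_jt_j\le1$.

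Let $j(n)\to\infty$ so slowly that $\sum_{j<j(n)}|t_{n,j}-t_j|\to0$. The measures
\[
\rho_n=\mu'_n-\sum_{j<j(n)}t_{n,j}\delta_{x_{n,j}}
\]
form a $c_0$-vanishing sequence, and $\|\mu_n'-\rho_n-\sum_jt_j\delta_{x_{n,j}}\|\to0$. There is a free ultrafilter $\mathcal V$ on $\w$ such that $\rho=\lim_{\mathcal V}\rho_n$ has no atoms. This is clear if $\liminf\|\rho_n\|=0$, and otherwise it follows from (i$'$) after normalization. The points $y_j=\lim_{\mathcal V}x_{n,j}$ differ from $x$, and $\mu-d\delta_x=\rho+\sum_jt_j\delta_{y_j}$. Thus $\mu(\{x\})=d$.
\end{proof}

Finally, let $\mu_n\to\mu$ with $\mu$ atomic. If $F$ is a finite set with $\mu(F)>1-\e$, then Claim~\ref{cl:atoms} gives $\limsup\|\mu_n-\mu\|\le2\e$. This proves (ii).
\end{proof}

\begin{corollary}\label{c:split}
Let $K$ be a crowded space with the splitting property.
\begin{enumerate}
\item[\rm(1)] The subspace $P_{na}(K)$ of $P(K)$ is dense, countably compact, \v Cech-complete and non-metrizable, and $P(K)$ is not sequentially compact.
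\item[\rm(2)] If $P(K)$ has a dense sequentially compact subspace, then $K$ satisfies {\rm(iv)} and {\rm(v)}.
\item[\rm(3)] If $P(K)$ is first-countable at each nonatomic measure, then $K$ is an Efimov space with the properties {\rm(i)--(v)}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Density and \v Cech-completeness come from Lemma~\ref{l:known}, and countable compactness from (i$'$). If $P_{na}(K)$ were metrizable, it would be a compact dense proper subset of $P(K)$, which is impossible. An injective sequence of Dirac measures has no convergent subsequence.

(2) Select points of the given open sets in the dense subspace. Then apply (1) and Lemma~\ref{l:known}.

(3) First-countability turns (i$'$) into (i). In particular $P_{na}(K)$ is sequentially compact, and (iii)--(v) follow from (1) and (2). Property (ii) holds by Proposition~\ref{p:split}. It remains to exclude $\beta\w$. Take disjoint sets $F_n\subseteq\w$ with $|F_n|=n+1$. Their uniform measures form a $c_0$-vanishing sequence in $P(\beta\w)$, and the subsequence with indices $n_k$ oscillates on the clopen closure of $\bigcup_kF_{n_{2k}}$. By (i), $\beta\w$ does not embed into $K$.
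\end{proof}

\section{Thin chains of Boolean algebras}\label{s:chains}

Let $R$ be the complete Boolean algebra of regular open subsets of $2^\w$; note that $|R|=\cc$. Except in Section~\ref{s:ZFC}, all algebras from now on are subalgebras of $R$ and all suprema are taken in $R$. By $A(w)$ we denote the algebra generated by $A\cup\{w\}$.

For an algebra $B$ and $a\in R$, let $\partial_Ba$ be the closed set of all points of $\St(B)$ each of whose clopen neighborhoods meets both $a$ and $\neg a$ in $R$. If $A$ is any algebra containing $B\cup\{a\}$, then $\partial_Ba$ consists of the points whose fibers in $\St(A)$ meet both $a$ and $\neg a$. Hence $\partial_Bb=\emptyset$ for $b\in B$, and
\begin{equation}\label{e:bd}
\partial_B(\neg a)=\partial_Ba,\qquad\partial_B(a\wedge a')\subseteq\partial_Ba\cup\partial_Ba'.
\end{equation}
If $\lambda,\lambda'\in P(\St(A))$ have the same restriction $\nu$ to $B$, then
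\begin{equation}\label{e:lift}
|\lambda(a)-\lambda'(a)|\le\nu(\partial_Ba).
\end{equation}
Indeed, both numbers lie between $\nu(Z\setminus\partial_Ba)$ and $\nu(Z)$, where $Z$ is the image of $a$ in $\St(B)$.

\begin{lemma}\label{l:step}
Let a sequence $(v_k)$ in $A$ converge to $x\in\St(A)$, and let $w=\bigvee_kv_k$. If $A'\supseteq A(w)$, $z\in\St(A')$ and $z\res A\ne x$, then $z\in w$ if and only if $z\in v_k$ for some $k$. Consequently, in $\St(A(w))$ there are at most two points over $x$ and exactly one point over any other point of $\St(A)$. For every subalgebra $B\subseteq A$ we have
\[
\partial_Bw\subseteq\{x\res B\}\cup\bigcup_k\partial_Bv_k.
\]
\end{lemma}

\begin{proof}
Take $b\in A$ with $z\in b$ and $x\notin b$. Then $b$ meets only finitely many $v_k$, so $b\wedge w$ is a finite union of sets $b\wedge v_k$. This gives the first assertion, and the others follow from it.
\end{proof}

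We shall consider continuous increasing sequences of algebras $(A_\gamma)_{\gamma\le\cc}$ of the following kind, where $X_\gamma=\St(A_\gamma)$. The algebra $A_0$ consists of the clopen subsets of $2^\w$. Some ordinals $\gamma<\cc$ are declared {\em active}. For an active $\gamma$ we are given a point $x_\gamma\in X_\gamma$ and a sequence $(v^\gamma_k)_k$ in $A_\gamma$ converging to $x_\gamma$, and
\[
A_{\gamma+1}=A_\gamma(w_\gamma),\quad\mbox{where}\quad w_\gamma=\bigvee_kv^\gamma_k.
\]
For the other ordinals $A_{\gamma+1}=A_\gamma$. The {\em history} of a point $x\in X_\beta$ is the set
\[
H(x)=\{\gamma<\beta:\mbox{$\gamma$ is active and $x\res A_\gamma=x_\gamma$}\}.
\]
We call $(A_\gamma)_{\gamma\le\cc}$ a {\em thin chain} if $H(x_\gamma)$ is countable for each active $\gamma$, and we call $K=X_\cc$ its {\em limit space}. Histories play the role of the branches in the tree constructions of Koszmider \cite{Kos} and of Dow and Shelah \cite{DS}.

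For the rest of this section fix a thin chain. Since $A_0$ is dense in $R$, all spaces $X_\gamma$ are crowded and separable. If $\gamma\in H(x)$, then $H(x)\cap\gamma=H(x_\gamma)$. So all histories have order type at most $\w_1$.

\begin{lemma}\label{l:base}
Each point $x\in X_\beta$ has a neighborhood base in the algebra generated by $A_0$ and $\{w_\gamma:\gamma\in H(x)\}$.
\end{lemma}

\begin{proof}
Suppose that $y\in X_\beta$ has the same restriction to this algebra as $x$. By induction on $\gamma\le\beta$, using Lemma~\ref{l:step} at the active ordinals outside $H(x)$, we get $y\res A_\gamma=x\res A_\gamma$. So $y=x$, and the lemma follows by compactness.
\end{proof}

For a set $S$ of active ordinals let $C_S$ be the algebra generated by $A_0$ and $\{w_\gamma:\gamma\in S\}$. Call $S$ {\em saturated} if it is countable and, for all $\gamma\in S$ and $k\in\w$, we have $H(x_\gamma)\subseteq S$ and $v_k^\gamma\in C_{S\cap\gamma}$. Closing off in $\w$ steps, we see that each countable subset of $A_\cc$ lies in $C_S$ for some saturated $S$.

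\begin{lemma}\label{l:sat}
Let $S$ be saturated.
\begin{enumerate}
\item[\rm(1)] For each active $\beta\notin S$, all points of $K$ over $x_\beta$ have the same image $q_\beta$ in $\St(C_S)$.
\item[\rm(2)] For each $a\in A_\cc$ the set $\partial_{C_S}a$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F\subseteq K$ be the fiber over $x_\beta$. The clopen sets that contain $F$ or miss $F$ form an algebra $B\supseteq A_\beta$. We show by induction that $w_\gamma\in B$ for $\gamma\in S$. This is clear if $\gamma<\beta$. If $\gamma>\beta$, then no point of $F$ lies over $x_\gamma$, since otherwise $\beta\in H(x_\gamma)\subseteq S$. By Lemma~\ref{l:step}, $F\cap w_\gamma=\bigcup_k(F\cap v^\gamma_k)$. As $v^\gamma_k\in C_{S\cap\gamma}\subseteq B$, we get $w_\gamma\in B$.

(2) If $\beta\in S$, then $\partial_{C_S}w_\beta=\emptyset$. If $\beta\notin S$ is active, then (1) and Lemma~\ref{l:step} give $\partial_{C_S}w_\beta\subseteq\{q_\beta\}\cup\bigcup_k\partial_{C_S}v^\beta_k$. By \eqref{e:bd}, the assertion for $a\in A_\gamma$ follows by induction on $\gamma$.
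\end{proof}

For simple spaces the next fact is \cite[Lemma 2.4]{BG}, where it is derived from \cite{DP}.

\begin{corollary}\label{c:chain}
The space $P(K)$ is first-countable at each nonatomic measure. Hence, if $K$ has the splitting property, then it is a separable crowded Efimov space of character $\w_1$ satisfying {\rm(i)--(v)}.
\end{corollary}

\begin{proof}
For $\mu\in P_{na}(K)$ take a saturated $S$ such that $\mu\res C_S$ is nonatomic. By \eqref{e:lift} and Lemma~\ref{l:sat}(2), $\mu$ is the only extension of $\mu\res C_S$ to $A_\cc$. Since $P(\St(C_S))$ is metrizable, $\mu$ is a $G_\delta$-point of the compact space $P(K)$, and so has a countable base. The second assertion follows from Corollary~\ref{c:split} and Lemma~\ref{l:base}.
\end{proof}

\section{Two key lemmas}\label{s:key}

In this section $\U$ is a P-point, that is, a free ultrafilter on $\w$ containing a pseudointersection of each of its countable subfamilies. Thus countably many real sequences with $\U$-limit zero tend to zero along a single member of $\U$. It is well known that P-points exist under CH.

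A {\em promise} is a triple $p=(C,B,(\mu_n))$, where $C\subseteq B$ are countable algebras and $(\mu_n)$ is a $c_0$-vanishing sequence in $P(\St(C))$. For $a\in R$ let $D_p(a)$ be the image of $\partial_Ba$ in $\St(C)$, and put
\[
R_p=\{a\in R:\lim_{\U}\mu_n(D_p(a))=0\}.
\]
By \eqref{e:bd}, $R_p$ is an algebra containing $B$. An algebra $A$ {\em keeps} the promise $p$ if $B\subseteq A\subseteq R_p$. Conditions imposed on all future lifts of measures appear already in Talagrand's CH construction \cite{Tal}. The point of using two algebras is that a single promise serves all extensions of $(\mu_n)$ from $C$ to $B$.

\begin{lemma}\label{l:keep}
Suppose that $A$ keeps each promise in a countable family $\mathcal P$, and that a sequence $(v_k)$ in $A$ converges to $x\in\St(A)$. Then there is an infinite $J\subseteq\w$ such that $A(\bigvee_{k\in J}v_k)$ keeps each promise in $\mathcal P$.
\end{lemma}

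\begin{proof}
For $p=(C,B,(\mu^p_n))\in\mathcal P$ put $q_p=x\res C$ and $D^p_k=D_p(v_k)\setminus\{q_p\}$. Choose $I\in\U$ such that $\lim_{n\in I}\mu^p_n(D^p_k)=0$ for all $p$ and $k$. The set $D^p_k$ lies in the image of $v_k$ in $\St(C)$, and these images converge to $q_p$. Hence each point belongs to only finitely many of the Borel sets $D^p_k$, $k\in\w$. It follows that $\lim_l\mu^p_n(\bigcup_{k\ge l}D^p_k)=0$ for each $n$. So there is $h_p:\w\to\w$ such that for all $l$:
\begin{enumerate}
\item[(a)] $\mu^p_n(\bigcup_{k\le l}D^p_k)<2^{-l}$ whenever $n\in I$ and $n\ge h_p(l)$;
\item[(b)] $\mu^p_n(\bigcup_{k\ge h_p(l)}D^p_k)<2^{-l}$ whenever $n\le l$.
\end{enumerate}
Take $h:\w\to\w$ that eventually dominates each $h_p$ and satisfies $h(l)>l$ for all $l$. Put $l_0=0$ and $l_{i+1}=h(l_i)$. For some $r\in\{0,1,2\}$ the set
\[
N=I\cap\bigcup\{[l_i,l_{i+1}):i\equiv r\pmod3\}
\]
belongs to $\U$. Let $J=\{l_j:j\equiv r+2\pmod3\}$ and $w=\bigvee_{k\in J}v_k$.

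Fix $p\in\mathcal P$. By Lemma~\ref{l:step}, $D_p(w)\subseteq\{q_p\}\cup\bigcup_{k\in J}D^p_k$. Let $n\in N\cap[l_i,l_{i+1})$ with $i$ large. Each $k\in J$ satisfies $k\le l_{i-1}$ or $k\ge l_{i+2}$. Moreover $n\ge h_p(l_{i-1})$ and $l_{i+2}\ge h_p(l_{i+1})$. So (a) and (b) give
\[
\mu^p_n(D_p(w))\le\mu^p_n(\{q_p\})+2^{-l_{i-1}}+2^{-l_{i+1}}.
\]
The right-hand side tends to zero along $N$. Thus $w\in R_p$, and $A(w)\subseteq R_p$.
\end{proof}

\begin{lemma}\label{l:kill}
Suppose that a countable algebra $A$ keeps a promise $p=(C,B,(\mu_n))$. Let $\nu_n\in P(\St(B))$ satisfy $\nu_n\res C=\mu_n$ for all $n$. Then there is a sequence $(v_k)$ in $A$, converging to a point of $\St(A)$, with the following property. For each infinite $J\subseteq\w$, every sequence $(\lambda_n)$ of probabilities on $A(\bigvee_{k\in J}v_k)$ with $\lambda_n\res B=\nu_n$ is split by an element of this algebra.
\end{lemma}

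\begin{proof}
We have $\nu_n(\partial_Ba)\le\mu_n(D_p(a))$. Since $A\subseteq R_p$ is countable, there is an infinite $I\subseteq\w$ with
\begin{equation}\label{e:small}
\lim_{n\in I}\nu_n(\partial_Ba)=0\quad\mbox{for all $a\in A$}.
\end{equation}
Extend each $\nu_n$ to $\nu_n'\in P(\St(A))$. Shrinking $I$, which need not remain in $\U$, we may assume that $(\nu'_n)_{n\in I}$ converges to a measure $\nu'$. If $0<\nu'(a)<1$ for some $a\in A$, then by \eqref{e:lift} and \eqref{e:small} the set $a$ splits every sequence of extensions of $(\nu_n)$, and we can take all $v_k=0$.

Otherwise $\nu'=\delta_x$ for some $x\in\St(A)$. Let $(O_k)$ be a decreasing clopen base at $x$. Choose $n_0<n_1<\cdots$ in $I$ such that $\nu'_{n_k}(O_k)-\nu_{n_k}(\partial_BO_k)>\frac78$. By \eqref{e:lift}, every extension of $\nu_{n_k}$ gives $O_k$ measure greater than $\frac78$. As the sets $O_k$ decrease, this remains true when $(n_k)$ is replaced by a subsequence. So by Lemma~\ref{l:halves}, applied in $B$, we may assume that there are pairwise disjoint $u_0,u'_0,u_1,u_1',\ldots\in B$ with $\nu_{n_k}(u_k)\ge\frac14$ and $\nu_{n_k}(u'_k)\ge\frac14$.

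The sets $v_k=u_k\wedge O_k$ converge to $x$. Let $J$ and $(\lambda_n)$ be as in the statement, and let $w=\bigvee_{k\in J}v_k$. Then $w$ misses all $u_k'$. For $k\in J$ we get $\lambda_{n_k}(w)\ge\lambda_{n_k}(v_k)\ge\frac18$ and $\lambda_{n_k}(\neg w)\ge\frac14$. So $w$ splits $(\lambda_n)$.
\end{proof}

\section{Proof of Theorem~\ref{t:CH}}\label{s:CH}

(1)$\Rightarrow$(2). Assume CH. Fix a P-point $\U$ and a surjection $\gamma\mapsto(\alpha(\gamma),\xi(\gamma))$ of $\w_1$ onto $\w_1\times\w_1$ with $\alpha(\gamma)\le\gamma$ for all $\gamma$. We construct a chain $(A_\gamma)_{\gamma\le\w_1}$ as in Section~\ref{s:chains}. It is automatically thin, and $A_\gamma$ is countable for $\gamma<\w_1$.

As soon as $A_\alpha$ is defined, we use CH to list all $c_0$-vanishing sequences in $P(X_\alpha)$ in type $\w_1$. Let $(\mu^\gamma_n)_n$ be the $\xi(\gamma)$-th sequence in the list for $A_{\alpha(\gamma)}$. At stage $\gamma$ this sequence is known, and so is the promise
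\[
p_\gamma=\big(A_{\alpha(\gamma)},A_\gamma,(\mu^\gamma_n)\big).
\]
Our inductive hypothesis is that $A_\gamma$ keeps $p_\beta$ for all $\beta\le\gamma$. It is trivial for $\beta=\gamma$ and is preserved by taking unions at limit stages.

Suppose that $A_\gamma$ is given, and put $\beta=\alpha(\gamma)$. Declare $\gamma$ active if $\mu^\gamma_n\res A_{\alpha(\beta)}=\mu^\beta_n$ for all $n$. In this case apply Lemma~\ref{l:kill} to $A_\gamma$, $p_\beta$ and $(\mu^\gamma_n)$. We obtain a sequence $(v_k)$ converging to a point $x_\gamma$. By Lemma~\ref{l:keep} it has a subsequence $(v^\gamma_k)$ such that $A_{\gamma+1}=A_\gamma(\bigvee_kv_k^\gamma)$ keeps all the promises made so far. This completes the construction.

By Lemma~\ref{l:step}, and because all $X_\gamma$ are crowded, the limit space $K$ is simple. In view of Corollary~\ref{c:chain}, it remains to prove the following.

\begin{claim}
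The space $K$ has the splitting property.
\end{claim}

\begin{proof}
Let $(\lambda_n)$ be a $c_0$-vanishing sequence in $P(K)$. Take $\alpha<\w_1$ such that $(\lambda_n\res A_\alpha)$ is $c_0$-vanishing. There is $\beta\ge\alpha$ with $\alpha(\beta)=\alpha$ and $\mu^\beta_n=\lambda_n\res A_\alpha$ for all $n$. The sequence $(\lambda_n\res A_\beta)$ is also $c_0$-vanishing. So there is $\gamma\ge\beta$ with $\alpha(\gamma)=\beta$ and $\mu^\gamma_n=\lambda_n\res A_\beta$ for all $n$. This $\gamma$ is active, and by Lemma~\ref{l:kill} an element of $A_{\gamma+1}$ splits $(\lambda_n)$.
\end{proof}

The implication (2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $(X_\alpha)_{\alpha<\w_1}$ be a spectrum witnessing that an Efimov space $K$ is simple. Let $y_\beta\in X_\beta$ be the exceptional point of the map $X_{\beta+1}\to X_\beta$. Being zero-dimensional and not scattered, $K$ maps onto $2^\w$. This map factors through some $X_\alpha$, so $|X_\alpha|=\cc$. If $\cc>\w_1$, there is a non-isolated point $y\in X_\alpha$ that is not the image of any $y_\beta$ with $\beta\ge\alpha$. By induction, $y$ has a single preimage in each $X_\beta$, $\beta\ge\alpha$, and hence a single preimage $z$ in $K$. Then $z$ is a non-isolated $G_\delta$-point of $K$, so it is the limit of a nontrivial sequence. This is a contradiction.\qed

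\section{Proof of Theorem~\ref{t:ZFC}}\label{s:ZFC}

Here we adjoin suprema inside a measure algebra. Each supremum uses two coordinates, and either of them alone makes its tails uniformly small. The name of each coordinate serves to predict the behavior of measures on the other one. This is the diagonal trick familiar from hat guessing and from Shelah's black box for $\aleph_n$-free groups \cite{Sh}.

Let $\Sigma$ be the set of all sequences $\sigma=(\sigma_n)_{n\in\w}$ in $2^{<\w}$ whose lengths $|\sigma_n|$ tend to infinity. Let $\Delta$ be the disjoint union of $\Sigma$ and $\Sigma^\Sigma$. Put $\kappa=2^\cc$ and $\Gamma=\kappa\times\Delta$. Let $\mathbb M$ be the measure algebra of the standard product measure $\lambda$ on $(2^\w)^\Gamma$. Each element of $\mathbb M$ depends on countably many coordinates, and $|\mathbb M|=\kappa^\w=\kappa$. For $i\in\Gamma$ and $s\in2^{<\w}$, let $[s]_i\in\mathbb M$ be the event that the $i$-th coordinate extends $s$. List all sequences in $\mathbb M$ as $(u^\alpha_n)_n$, $\alpha<\kappa$, each of them $\kappa$ times.

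We define a continuous increasing sequence $(A_\alpha)_{\alpha\le\kappa}$ of subalgebras of $\mathbb M$. Let $A_0$ be generated by all $[s]_i$. If some $u^\alpha_n$ is not in $A_\alpha$, put $A_{\alpha+1}=A_\alpha$. Otherwise consider all triples $t=(\alpha,\sigma,\varphi)$ with $\sigma\in\Sigma$ and $\varphi\in\Sigma^\Sigma$. For each of them put $i(t)=(\alpha,\varphi)$ and $j(t)=(\alpha,\sigma)$, and choose an infinite $N_t\subseteq\w$ with
\begin{equation}\label{e:sum}
\sum_{n\in N_t}\big(2^{-|\sigma_n|}+2^{-|\varphi(\sigma)_n|}\big)<\infty.
\end{equation}
Define
\[
v_{t,n}=u^\alpha_n\wedge[\sigma_n]_{i(t)}\wedge[\varphi(\sigma)_n]_{j(t)}\in A_\alpha,\qquad w_t=\bigvee_{n\in N_t}v_{t,n}\in\mathbb M,
\]
and let $A_{\alpha+1}$ be generated by $A_\alpha$ and all these $w_t$. Let $T$ be the set of all triples used in the construction, let $A=A_\kappa$, and let $K=\St(A)$.

\begin{claim}\label{cl:Z1}
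The space $K$ has the splitting property.
\end{claim}

\begin{proof}
Suppose that $(\mu_n)$ is an unsplit $c_0$-vanishing sequence in $P(K)$. Its restriction to some countable subalgebra is $c_0$-vanishing and has a subsequence converging to a Dirac measure. By Lemma~\ref{l:halves}, after passing to a subsequence we have pairwise disjoint $u_0,u_0',u_1,u_1',\ldots\in A$ with $\mu_n(u_n)\ge\frac14$ and $\mu_n(u_n')\ge\frac14$. Since $\mathrm{cf}(\kappa)>\w$, there is $\alpha<\kappa$ with $u_n=u_n^\alpha\in A_\alpha$ for all $n$.

All accumulation points of $(\mu_n)$ are Dirac measures. So $\lim_n\max_{s\in2^m}\mu_n([s]_i)=1$ for all $i\in\Gamma$ and $m\in\w$. Letting $m$ grow slowly with $n$, we find for each $d\in\Delta$ a sequence $f(d)\in\Sigma$ such that
\[
\lim_{n\to\infty}\mu_n\big([f(d)_n]_{(\alpha,d)}\big)=1.
\]
Put $\varphi=f\res\Sigma\in\Sigma^\Sigma$, $\sigma=f(\varphi)$ and $t=(\alpha,\sigma,\varphi)$. Since $\sigma=f(\varphi)$ and $\varphi(\sigma)=f(\sigma)$, both $\mu_n([\sigma_n]_{i(t)})$ and $\mu_n([\varphi(\sigma)_n]_{j(t)})$ tend to $1$. Hence $\liminf_{n\in N_t}\mu_n(w_t)\ge\frac14$. On the other hand, $\mu_n(\neg w_t)\ge\mu_n(u_n')\ge\frac14$. So $w_t$ splits $(\mu_n)$, a contradiction.
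\end{proof}

For $t\in T$ fix a countable set $S_t\subseteq\Gamma$ on which $w_t$ depends. Let $\mathcal S$ be the family of all countable $S\subseteq\Gamma$ such that $S_t\subseteq S$ whenever $i(t),j(t)\in S$. A triple $t$ is determined by the pair $(i(t),j(t))$, so a countable set contains both coordinates of only countably many triples. It follows that each countable subset of $\Gamma$ lies in a member of $\mathcal S$. Clearly $\mathcal S$ is closed under intersections and under unions of increasing sequences.

For $S\in\mathcal S$, let $B_S$ be the countable algebra generated by the events $[s]_i$ with $i\in S$ and the events $w_t$ with $i(t),j(t)\in S$. Its elements depend only on the coordinates in $S$. Identify the Banach lattice $C(K)$ with the closed span of $\{1_a:a\in A\}$ in $L_\infty(\lambda)$, and let $Y_S$ be the closed span of $\{1_a:a\in B_S\}$. Let $E_S:L_\infty(\lambda)\to L_\infty(\lambda)$ be the conditional expectation with respect to the coordinates in $S$.

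\begin{claim}
For $S\in\mathcal S$, the operator $E_S$ projects $C(K)$ onto $Y_S$.
\end{claim}

\begin{proof}
The operator $E_S$ is the identity on $Y_S$. Let $B$ be the algebra generated by $B_S\cup A_0$. Each $b\in B$ is a finite disjoint union of events $c\wedge d$, where $c\in B_S$ and $d$ depends only on coordinates outside $S$. Since $E_S1_{c\wedge d}=\lambda(d)1_c$, we have $E_S1_b\in Y_S$.

The function $a\mapsto\|E_S1_a\|_\infty$ is monotone and subadditive on $\mathbb M$. Hence $\varrho(a,b)=\|E_S1_{a\triangle b}\|_\infty$ is a pseudometric, and the $\varrho$-closure $\overline B$ of $B$ is a subalgebra. As $\|E_S1_a-E_S1_b\|_\infty\le\varrho(a,b)$, we have $E_S1_a\in Y_S$ for all $a\in\overline B$. It remains to prove by induction that $A_\alpha\subseteq\overline B$.

Suppose that $A_\alpha\subseteq\overline B$, and let $t=(\alpha,\sigma,\varphi)\in T$. If $i(t),j(t)\in S$, then $w_t\in B_S$. If $i(t)\notin S$, then $E_S1_{v_{t,n}}\le2^{-|\sigma_n|}$. If $j(t)\notin S$, then $E_S1_{v_{t,n}}\le2^{-|\varphi(\sigma)_n|}$. In the last two cases \eqref{e:sum} shows that $w_t$ is the $\varrho$-limit of the finite unions $\bigvee_{n\in N_t\cap m}v_{t,n}\in A_\alpha$. So $w_t\in\overline B$ in all cases.
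\end{proof}

\begin{claim}\label{cl:Z3}
The space $K$ is crowded and satisfies {\rm(vi)}. Moreover, $P_{na}(K)$ contains a convex sequentially compact set that is dense in $P(K)$.
\end{claim}

\begin{proof}
The projections $E_S$, $S\in\mathcal S$, of $C(K)$ are positive, preserve constants, and have separable ranges that cover $C(K)$. By Fubini's theorem, $E_SE_{S'}=E_{S\cap S'}$. If $S$ is the union of an increasing sequence $(S_n)$ in $\mathcal S$, then $B_S=\bigcup_nB_{S_n}$. Hence $\bigcup_nY_{S_n}$ is dense in $Y_S$, and $E_{S_n}f=E_{S_n}E_Sf\to E_Sf$ in norm for all $f\in C(K)$. These properties say that $(E_S)_{S\in\mathcal S}$ is a commutative projectional skeleton. A Banach space with such a skeleton is Plichko, by a theorem of Kubi\'s \cite{Kub}.

The maps $r_S:\mu\mapsto\mu\circ E_S$ are continuous affine retractions of $P(K)$. Their ranges are metrizable, since a measure in $r_S[P(K)]$ is determined by its values on $Y_S$. By the above, $r_Sr_{S'}=r_{S\cap S'}$, and $r_{S_n}\mu\to r_S\mu$ when $S_n$ increases to $S$. Also $\mu=\lim_{S\in\mathcal S}r_S\mu$, because $E_Sf=f$ for all large $S$. These properties say that $(r_S)_{S\in\mathcal S}$ is a commutative retractional skeleton. A compact space with such a skeleton is Valdivia, by a theorem of Kubi\'s and Michalewski \cite[Theorem 6.1]{KM}.

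The set $D=\bigcup_{S\in\mathcal S}r_S[P(K)]$ is dense in $P(K)$. Each countable subset of $D$ lies in one of the convex metrizable compacta $r_S[P(K)]$, so $D$ is convex and sequentially compact. If $i\in\Gamma\setminus S$, then $(r_S\mu)([s]_i)=2^{-|s|}$ for all $s\in 2^{<\w}$. Therefore $D\subseteq P_{na}(K)$. Since nonatomic measures are dense in $P(K)$, the space $K$ has no isolated points.
\end{proof}

Theorem~\ref{t:ZFC} now follows from Claims~\ref{cl:Z1} and \ref{cl:Z3}, Proposition~\ref{p:split} and Corollary~\ref{c:split}.\qed

\section{An implication of parametrized diamonds}\label{s:diamond}

Identify $2^\w$ with the power set of $\w$. The principle $\dM$ of \cite{MHD} is the following statement. Let $F$ assign to each element of $2^{<\w_1}$ a code of a meager $F_\sigma$-subset of $2^\w$, and let $F\res2^\eta$ be Borel for each $\eta<\w_1$. Then there is $g:\w_1\to2^\w$ such that for each $f\in2^{\w_1}$ the set $\{\eta:g(\eta)\notin F(f\res\eta)\}$ is stationary. The principle $\dN$ is the same statement for null $G_\delta$-sets.

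Let $\Lambda$ be the set of infinite countable limit ordinals, and fix bijections $e_\eta:\w\to\eta$ for $\eta\in\Lambda$. Let $\mathcal Q$ be the Borel set of all sequences $p=(p_n)$ of measures on $\w$ such that $p_n(\w)\le1$, $p_n(\w)\to1$, and $p_n(\{m\})\to0$ for each $m$.

\begin{lemma}\label{l:diamond}
Assume $\dM$ or $\dN$. Then there is $g:\w_1\to2^\w$ such that for each function $\Phi:\w\times\w\times[\w_1]^{<\w}\to[0,1]$ uncountably many $\eta\in\Lambda$ have the following property. If the formula
\begin{equation}\label{e:p}
p_n(\{m\})=\Phi(n,m,e_\eta[m])-\Phi(n,m+1,e_\eta[m+1])
\end{equation}
defines an element of $\mathcal Q$, then $p_n(g(\eta))$ converges neither to $0$ nor to $1$.
\end{lemma}

\begin{proof}
Let $p\in\mathcal Q$. The Borel set $\{G\subseteq\w:\liminf_np_n(G)\ge\frac23\}$ is invariant under finite changes and is disjoint from its image under complementation. By the zero-one law it is null. Hence the $F_\sigma$-set
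\[
Z_p=\bigcup_{k\in\w}\Big(\bigcap_{n\ge k}\{G:p_n(G)\ge\tfrac23\}\cup\bigcap_{n\ge k}\{G:p_n(\w\setminus G)\ge\tfrac23\}\Big)
\]
is null, and so it is also meager. It contains each $G$ for which $p_n(G)$ converges to $0$ or to $1$. The closed null sets in this formula have codes that are Borel functions of $p$. Covering them by clopen sets of small measure, chosen first in a fixed enumeration, we also get in a Borel way a code of a null $G_\delta$-set containing $Z_p$.

Using binary expansions and a fixed bijection between $\w_1$ and $\w\times\w\times[\w_1]^{<\w}\times\w$, code each $\Phi$ by some $f\in2^{\w_1}$. There is a club of ordinals $\eta\in\Lambda$, independent of $\Phi$, at which $f\res\eta$ codes the restriction of $\Phi$ to $\w\times\w\times[\eta]^{<\w}$. For such $\eta$ the array \eqref{e:p} is a Borel function of $f\res\eta$. If it defines $p\in\mathcal Q$, let $F(f\res\eta)$ be the appropriate code obtained above. In all other cases let $F$ code the empty set. The function $g$ given by the principle is as required.
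\end{proof}

\section{Proof of Theorem~\ref{t:ind}}\label{s:ind}

(1) Let $Z$ be the set of limits of injective convergent $\w_1$-sequences in $K$. By Hu\v sek's dichotomy, $Z$ meets each infinite closed subset of $K$. If $Z$ were finite, then all open neighborhoods of $Z$ would be cofinite, and $K$ would contain a nontrivial convergent sequence. So we can choose distinct points $z_n\in Z$, $n\in\w$, and injective sequences $(y^\xi_n)_{\xi<\w_1}$ converging to them.

The closure $F^\xi_n$ of $\{y^\zeta_n:\xi\le\zeta<\w_1\}$ is infinite, and so it has a crowded closed subspace. By Lemma~\ref{l:known} there is $\mu^\xi_n\in P_{na}(K)$ with $\mu^\xi_n(F^\xi_n)=1$. A convergent $\w_1$-sequence of reals is eventually constant. Hence for each $f\in C(K)$ there is $\xi<\w_1$ such that, for all $n$, the function $f$ equals $f(z_n)$ on $F^\xi_n$. For this $\xi$ we have
\begin{equation}\label{e:mimic}
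\mu^\xi_n(f)=f(z_n)\quad\mbox{for all $n\in\w$}.
\end{equation}

Suppose that each sequence in $P_{na}(K)$ has a subsequence converging in $P(K)$. Then for each $\xi<\w_1$ the family $\{J\in[\w]^\w:(\mu^\xi_n)_{n\in J}\mbox{ converges}\}$ is dense and open. Since $\mathfrak h>\w_1$, some $J$ belongs to all these families. By \eqref{e:mimic}, the sequence $(f(z_n))_{n\in J}$ converges for each $f\in C(K)$. So $(z_n)_{n\in J}$ converges in $K$, a contradiction.

For the last assertion, note that (i) excludes nontrivial convergent sequences. Indeed, the averages of the Dirac measures along an injective convergent sequence are $c_0$-vanishing and converge to a Dirac measure.
\medskip

(2) Let $g$ be given by Lemma~\ref{l:diamond}. By Corollary~\ref{c:chain}, it suffices to construct a thin chain whose limit space $K$ has the splitting property.

Suppose that the history of a point $x\in X_\gamma$ has order type $\eta\in\Lambda$, and let $(\gamma_\xi)_{\xi<\eta}$ be its increasing enumeration. Let $a_\xi$ be the one of the sets $w_{\gamma_\xi}$, $\neg w_{\gamma_\xi}$ that contains $x$. Let $c_m\in A_0$ be the cylinder of length $m$ that contains $x$. By Lemma~\ref{l:base}, the sets
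\[
O_m(x)=c_m\wedge\bigwedge_{\xi\in e_\eta[m]}a_\xi,\qquad m\in\w,
\]
form a decreasing base at $x$, and $O_0(x)=1$. Our chain will obey the following rule.
\begin{itemize}
\item[$(*)$] If $\gamma$ is active and $H(x_\gamma)$ has order type $\eta\in\Lambda$, then $v^\gamma_m=O_m(x_\gamma)\setminus O_{m+1}(x_\gamma)$ for $m\in g(\eta)$, and $v^\gamma_m=0$ for $m\notin g(\eta)$.
\end{itemize}

\begin{claim}\label{cl:short}
Suppose that a thin chain obeys $(*)$ and that a $c_0$-vanishing sequence $(\lambda_n)$ in $P(K)$ converges to $\delta_z$. Then $H(z)$ is countable.
\end{claim}

\begin{proof}
Otherwise $H(z)$ has an increasing enumeration $(\gamma_\xi)_{\xi<\w_1}$. Define $a_\xi$ and $c_m$ for the point $z$ as above, and put $\Phi(n,m,s)=\lambda_n(c_m\wedge\bigwedge_{\xi\in s}a_\xi)$. For $\eta\in\Lambda$, the fiber of $K$ over $x_{\gamma_\eta}$ is $F_\eta=\bigcap_mO_m(x_{\gamma_\eta})$. These compact sets decrease, and their intersection is $\{z\}$ by Lemma~\ref{l:base}. By regularity, for all large $\eta$ we have $\lambda_n(F_\eta)=\lambda_n(\{z\})$ for all $n$, and so $\lambda_n(F_\eta)\to0$. For such $\eta$, formula \eqref{e:p} gives
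\[
p_n(\{m\})=\lambda_n\big(O_m(x_{\gamma_\eta})\setminus O_{m+1}(x_{\gamma_\eta})\big)
\]
and defines an element of $\mathcal Q$. By $(*)$ and Lemma~\ref{l:step}, $|\lambda_n(w_{\gamma_\eta})-p_n(g(\eta))|\le\lambda_n(F_\eta)$. Thus $p_n(g(\eta))\to\delta_z(w_{\gamma_\eta})\in\{0,1\}$ for all large $\eta\in\Lambda$. This contradicts the choice of $g$.
\end{proof}

A {\em task} is a pair $(C,(\nu_n))$, where $C\supseteq A_0$ is a countable subalgebra of $R$ and $(\nu_n)$ is a $c_0$-vanishing sequence in $P(\St(C))$. There are $\cc$ tasks. Assign a task to each infinite limit ordinal $\gamma<\cc$ so that each task is assigned cofinally often. Call $x\in X_\gamma$ {\em suitable} for the task $(C,(\nu_n))$ if
\begin{itemize}
\item $C\subseteq A_\gamma$, the set $H(x)$ is countable, and $w_\beta\in C$ for all $\beta\in H(x)$;
\item some subsequence of $(\nu_n)$ converges to $\delta_{x\res C}$.
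\end{itemize}

We now define the chain; ordinals not declared active below are inactive. Let $\gamma$ be a limit ordinal whose task $(C,(\nu_n))$ has a suitable point $x\in X_\gamma$. Apply Lemma~\ref{l:halves} to a subsequence converging to $\delta_{x\res C}$, and put $u=\bigvee_ku_k$. Then $u$ splits every sequence of extensions of $(\nu_n)$ to an algebra containing $C(u)$. By Lemma~\ref{l:base}, $C$ contains a base at $x$, so $(u_k)$ converges to $x$ in $X_\gamma$. We arrange that $u\in A_{\gamma+3}$.

Declare $\gamma$ active, with $x_\gamma=x$. If the order type of $H(x)$ is not in $\Lambda$, just put $v^\gamma_k=u_k$. Otherwise define $(v^\gamma_k)$ by $(*)$, and then adjoin $u\wedge b$ for $b=w_\gamma$ at stage $\gamma+1$ and for $b=\neg w_\gamma$ at stage $\gamma+2$, as follows. At the stage in question, $b$ contains at most one point over $x$. If there is no such point, then $u_k\wedge b=0$ for almost all $k$, and $u\wedge b$ is already in the algebra. If there is one, then $(u_k\wedge b)_k$ converges to it by compactness, and we declare the stage active with this point and this sequence. The history of this point is $H(x)\cup\{\gamma\}$, so $(*)$ imposes no restriction. The resulting chain is thin and obeys $(*)$.

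The second case in the next proof uses the Cantor tree argument of Balcar and Vojt\'a\v s \cite{BV}.

\begin{claim}
The limit space $K$ has the splitting property.
\end{claim}

\begin{proof}
Suppose that $(\lambda_n)$ is an unsplit $c_0$-vanishing sequence in $P(K)$. It suffices to find $C\subseteq A_\cc$ such that $(C,(\lambda_n\res C))$ is a task having a suitable point in $X_\gamma$ for all large $\gamma<\cc$. Indeed, the construction then adjoins an element that splits $(\lambda_n)$.

{\em Case 1: some subsequence of $(\lambda_n)$ converges.} Its limit is a Dirac measure $\delta_z$, and $H(z)$ is countable by Claim~\ref{cl:short}. Take a countable algebra $C\subseteq A_\cc$ that contains $A_0$ and $\{w_\beta:\beta\in H(z)\}$ and on which $(\lambda_n)$ is $c_0$-vanishing. Since $\mathrm{cf}(\cc)>\w$, we have $C\subseteq A_\gamma$ for all large $\gamma<\cc$. For such $\gamma$ the point $z\res A_\gamma$ is suitable.

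{\em Case 2: no subsequence of $(\lambda_n)$ converges.} Then for each infinite $I\subseteq\w$ there is $b\in A_\cc$ such that $(\lambda_n(b))_{n\in I}$ diverges, and so accumulates at both $0$ and $1$. Choose recursively infinite sets $I_s\subseteq\w$ and elements $b_s\in A_\cc$, $s\in2^{<\w}$, such that
\[
I_{s^\frown i}\subseteq I_s\quad\mbox{and}\quad\lim_{n\in I_{s^\frown i}}\lambda_n(b_s)=i\quad\mbox{for $i\in\{0,1\}$}.
\]
Take a saturated set $S$ such that $C=C_S$ contains all $b_s$ and $(\lambda_n\res C)$ is $c_0$-vanishing. For $f\in2^\w$ choose an infinite pseudointersection of the sets $I_{f\res k}$, $k\in\w$, along which $\lambda_n\res C$ converges. The limit is the Dirac measure at a point $y_f\in\St(C)$, and $y_f\in b_{f\res k}$ if and only if $f(k)=1$. So the points $y_f$ are pairwise distinct.

Let $\gamma<\cc$ satisfy $C\subseteq A_\gamma$. Since $|\gamma|<\cc$, some $y_f$ differs from all the points $q_\beta$ of Lemma~\ref{l:sat}(1), where $\beta\in\gamma\setminus S$ is active. Choose $z\in K$ over $y_f$. Then $z$ does not lie over $x_\beta$ for any such $\beta$. Hence $H(z\res A_\gamma)\subseteq S$, and $z\res A_\gamma$ is suitable.
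\end{proof}

This completes the proof of Theorem~\ref{t:ind}.\qed

\end{document}
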